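\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\KMW{\mathbf K^{MW}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Nori's question for systems of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent normal local ring of dimension $n$ with algebraically closed residue field. We show that a system of parameters whose multiplicity is divisible by $(n-1)!$ is completable over every $R$-algebra in which it is unimodular. This extends the answer to a question of M. V. Nori from polynomial rings to arbitrary normal singularities, in equal or mixed characteristic. The converse holds for complete intersections but not in general. For isolated singularities over a field, we find the exact condition in terms of Dutta multiplicities.
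\end{abstract}

\maketitle

\section*{Introduction}

A row $v$ of length $n$ over a commutative ring $B$ is unimodular if the map $B^n\to B$ that it defines is onto. The kernel $P(v)$ is then stably free. It is free exactly when $v$ is completable, that is, when $v$ is the first row of a matrix in $SL_n(B)$. The basic condition forcing this over all rings is due to Suslin (\cite[Theorem 2]{Su1}).

\begin{thm*}
If $(a_1,\ldots,a_n)$ is unimodular and $(n-1)!$ divides $m_1\cdots m_n$, then $(a_1^{m_1},\ldots,a_n^{m_n})$ is completable.
\end{thm*}

The product of the exponents is the colength of the ideal $(x_1^{m_1},\ldots,x_n^{m_n})$, which suggests a more general statement (\cite{MK}).

\begin{quest*}[M. V. Nori]
Let $k$ be a field, and let $f_1,\ldots,f_n\in k[x_1,\ldots,x_n]$ generate an ideal with radical $(x_1,\ldots,x_n)$ and colength divisible by $(n-1)!$. Is $f(a)$ completable for every unimodular row $a$ over a $k$-algebra?
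\end{quest*}

Mohan Kumar treated homogeneous polynomials over algebraically closed fields (\cite{MK}). Fasel attached to $f$ a degree in the Witt group $W(k)$, and deduced that $(x_1^2-x_2^2,x_1x_2,x_3)$ is a counter-example if $-1$ is not a square (\cite{Fa1}). Asok and Fasel then proved, in characteristic different from $2$, that the answer is positive for even $n$, and that this degree is the only obstruction for odd $n$ (\cite{AF}).

These results concern the origin of an affine space over a field, but the question makes sense at any point of any noetherian scheme. Let $(R,\m,k)$ be a noetherian local ring of dimension $n\geq3$, and let $f=(f_1,\ldots,f_n)$ be a system of parameters. We call $f$ \emph{universally completable} if it is completable over every $R$-algebra $B$ with $\m B=B$. The colength is replaced by the Hilbert--Samuel multiplicity $e(f,R)$, which equals it when $R$ is Cohen--Macaulay. Nori's question is the case $R=k[x]_{(x)}$ (Lemma \ref{graded}). Our main result is the following (Theorem \ref{main} and Proposition \ref{ci}).

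\begin{thm*}
Let $R$ be excellent and $k$ algebraically closed. Suppose that $R$ is normal, or that $R$ is henselian and contains $\Q$. If $(n-1)!$ divides $e(f,R/\p)$ for every prime $\p$ with $\dim R/\p=n$, then $f$ is universally completable. The converse holds if $R$ is a normal complete intersection.
\end{thm*}

In the normal case $(n-1)!$ need not be invertible, and $R$ need not contain a field. For instance, $R$ may be a ramified regular local ring. The second case covers all complex analytic germs.

The converse fails for the cone over the cubic scroll (Corollary \ref{scroll}). For isolated singularities we determine the exact condition (Theorem \ref{exact}).

\begin{thm*}
Let $R$ be an excellent normal local ring containing a field, with $k$ algebraically closed and $\Spec R-\{\m\}$ regular. Then $f$ is universally completable if and only if $e(f,R)/(n-1)!$ is the Dutta multiplicity of a perfect complex with homology of finite length.
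\end{thm*}

Over an arbitrary residue field, the criterion of Fasel and Asok--Fasel holds for all regular local rings containing a field, including those of characteristic $2$ (Theorem \ref{regular}). This is a fairly direct application of Morel's theory. Over a singular real ring, on the other hand, there are counter-examples of even length (Remark \ref{sharp}).

The proof of the main theorem starts from Suslin's method of cutting down by all entries but two; compare \cite{FRS}. Here the resulting curve $V$ is the punctured spectrum of a two-dimensional local ring. We show that $SK_1(V)/m=\Z/m$ for every $m$, invertible or not. As $V$ is not affine, the usual stability theorems do not apply. We replace them by a computation of homotopy classes of unimodular pairs on an affine model of $V$. Finally, we check that the homotopies so obtained preserve $P(v)$, although the ambient ring is singular.

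We do not treat non-normal rings outside the henselian case over $\Q$. Nor do we obtain an exact criterion for all normal rings, or for regular rings of mixed characteristic with arbitrary residue field.

\subsection*{Conventions}
Throughout, $(R,\m,k)$ is a noetherian local ring of dimension $n\geq3$ and $U=\Spec R-\{\m\}$. Cohomology is taken in the Zariski topology. For an abelian group $G$, we write $G/m$ for $G/mG$.

\section{Unimodular rows}

\subsection{The affine model}
Choose generators $z_1,\ldots,z_r$ of $\m$ and put
$$A=R[y_1,\ldots,y_r]/(\textstyle\sum z_iy_i-1).$$
Then $\Spec A\to U$ is a torsor under a vector bundle, and $A\otimes R_\q$ is a polynomial ring over $R_\q$ for all $\q\in U$. We call $A$ an \emph{affine model} of $U$, and use the same term for its base change to a scheme finite over $U$. Every $R$-algebra $B$ with $\m B=B$ receives a map from $A$. Hence $f$ is universally completable if and only if it is completable over $A$.

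We write $B\langle y\rangle$ for the localization of $B[y]$ at the monic polynomials. We use two standard theorems on finitely generated projective modules (\cite[Chapter V]{Lam}). By Quillen patching, such a module over $B[y_1,\ldots,y_r]$ is extended from $B$ if it is so locally on $B$. By the affine Horrocks theorem, such a module over $B[y]$ is free if it becomes free over $B\langle y\rangle$.

\begin{lem}\label{graded}
Let $C$ be a finitely generated positively graded algebra over a field $C_0$, and let $R=C_{C_+}$. Let $f\in C^n$ generate an ideal with radical $C_+$, and suppose that $f$ is universally completable as a system of parameters of $R$. If the $f_i$ are homogeneous, or if $\Spec C-\{C_+\}$ is regular, then $f$ is completable over every $C$-algebra in which it is unimodular.
\end{lem}

\begin{proof}
It is enough to treat $B=C[y]/(\sum f_iy_i-1)$. Define $\rho:C\to B[s]$ by $\rho(c)=s^ic$ for $c\in C_i$. Elements outside $C_+$ go to $C_0^\times+sB[s]$. Thus there is $h\in1+sB[s]$ such that the $B[s^{\pm1}]$-module $P(\rho f)$ becomes free after inverting $h$.

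In the homogeneous case $P(\rho f)\simeq P(f)[s^{\pm1}]$, and we apply the Horrocks theorem to the variable $s^{-1}$. In the regular case we glue $P(\rho f)$ to a free module over $B[s]_h$. The resulting $B[s]$-module is free at $s=0$ and is $P(f)$ at $s=1$. It is extended from $B$ by Lindel's theorem (\cite{Lin}).
\end{proof}

\subsection{Homotopies}

\begin{lem}\label{homotopy}
Let $c=(c_3,\ldots,c_n)$ have entries in $R$. Suppose that
\begin{enumerate}
\item[(a)] the closed subscheme of $U$ defined by $c$ is regular of dimension $\leq1$, or
\item[(b)] $R$ contains $\Q$.
\end{enumerate}
If $v(T)=(w_1(T),w_2(T),c)$ is unimodular over $A[T]$, then $P(v(0))\simeq P(v(1))$.
\end{lem}

\begin{proof}
Consider a noetherian local ring $\O$ and $c\in\O^{n-2}$. In case (a), assume that $D=\O/(c)$ is zero, a field or a discrete valuation ring. In case (b), assume that $\O\supset\Q$ and $\dim\O\leq n-1$. We claim that $P(v)$ is free for every unimodular row $v=(w_1,w_2,c)$ over $\O[y_1,\ldots,y_r]$. The lemma follows by taking $\O=R_\q$ for $\q\in U$ and applying Quillen patching.

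We argue by induction on $r$, the case $r=0$ being clear. Let $B=\O\langle y_1\rangle$. Since $B/(c)=D\langle y_1\rangle$, and since monic localization of a polynomial ring preserves regularity and returns the dimension of the base, the local rings of $B$ satisfy the same assumption as $\O$. By induction and Quillen patching, $P(v)$ becomes extended from $B$ over $B[y_2,\ldots,y_r]$. By the Horrocks theorem, it now suffices to complete $v_0=v(y_1,0,\ldots,0)$ over $B$.

In case (a) we have $SL_2(D\langle y_1\rangle)=E_2(D\langle y_1\rangle)$ by a result of Murthy (\cite[Chapter IV, \S6]{Lam}). Lifting elementary matrices, we transform $v_0$ into $(1,0,c)$. In case (b), $v_0$ is already completable over $\O[y_1]$. Indeed, rows of length $\geq\dim\O+2$ are completable by Suslin, and so are rows of length $\dim\O+1$ when $(\dim\O)!$ is invertible, by Rao (\cite{Rao}).
\end{proof}

\subsection{General position}
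A sequence is \emph{transversal} to a regular scheme if it is part of a regular system of parameters at each of its common zeros. The next lemma is a variant of the local Bertini theorem of Flenner and Trivedi (\cite{Fl}, \cite{Tr}), and we follow their method.

\begin{lem}\label{bertini}
Suppose that $k$ is algebraically closed. Let $\mathfrak b\subset\m$ be an ideal, let $g_3,\ldots,g_n\in\m$, and let $T_1,\ldots,T_s$ be regular locally closed subschemes of $\Spec R-V(\mathfrak b)$. There are $c_i\in g_i+\mathfrak b$ such that $(c_3,\ldots,c_n)$ is transversal to every $T_l$.
\end{lem}

\begin{proof}
By induction it is enough to treat a single element $g$. Let $B$ be the completed coordinate ring of the closure of $T_l$, and let $\Omega$ be its finite module of continuous differentials over a coefficient ring. Put $j(c)=(c,dc)\in M=B\oplus\Omega$. If $c\in\q^2B_\q$, then $j(c)$ vanishes in $M(\q)=M\otimes\kappa(\q)$. So we want $j(c)\neq0$ in $M(\q)$ for every prime $\q\not\supset\mathfrak bB$ and every $l$.

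Put $\delta(\q)=\dim B/\q\geq1$. The continuous differentials of $B/\q$ have rank at least $\delta(\q)-1$, so $\dim M(\q)\geq\delta(\q)$. Moreover $M(\q)$ is spanned by the elements $j(h)$ and $j(hz_i)$, where $h$ runs through generators of $\mathfrak b$.

We first treat the primes $\q$ of residue characteristic $p>0$. Call a list $h_0,\ldots,h_t$ in $R$ \emph{ample} if, at each such $\q$, the rank of the $j(h_i)$ is at least $\min(t+1,\delta(\q))$. There is an ample list with $h_0=g$ and all other terms in $\mathfrak b$. For $t\geq 1$, we shorten it to $(h_i+\lambda_ih_t)_{i<t}$, where the $\lambda_i$ are $p$-th powers. Such scalars commute with $j$ in $M(\q)$, so the rank drops by at most one. Ampleness can therefore fail only at primes where the rank equals $\delta(\q)\leq t$.

There are finitely many of these primes. Otherwise infinitely many of them, with the same value $\delta$, would be dense in the closure of a prime $\q'$ with $\delta(\q')>\delta$. The rank is a constructible function, so it would equal $\delta$ at $\q'$, against ampleness. At each of these primes the $j(h_i)$ are linearly dependent, and the rank is preserved if $(\lambda_i)$ avoids one affine hyperplane. As $k$ is infinite, we can meet all these conditions for all $l$ at once. We continue until $t=0$.

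For the primes of residue characteristic $0$ we repeat the argument, starting from the element just found and using $\lambda_i\in\Z$. If $k$ has characteristic $p>0$, we use $p\mathfrak b$ in place of $\mathfrak b$, which preserves the outcome of the first step.
\end{proof}

\begin{defin}
A sequence $c=(c_3,\ldots,c_n)$ in $\m$ is \emph{good} if its zero scheme $V\subset U$ lies in the regular locus of $U$, and $c$ is transversal to that locus.
\end{defin}

\begin{lem}\label{surface}
Let $R$ be excellent and normal, and let $c$ be good. Then $V$ is the punctured spectrum of a two-dimensional normal local domain $S$ which is finite over $R$.
\end{lem}

\begin{proof}
Both $V$ and its base change $\widehat V$ to $\widehat R$ are regular of pure dimension one. The ring $\widehat R$ is a domain of dimension $n$, and $\widehat V$ is defined by $n-2$ equations. Hence $\widehat V$ is connected by Grothendieck's connectedness theorem (\cite[Chapter 19]{BS}), and $V$ is irreducible. Let $S$ be the normalization of $R/\sqrt{(c)}$. It is local because $\widehat V$ is connected.
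\end{proof}

\section{The degree of a row}

Homotopy invariance and localization in $G$-theory give a homomorphism
$$\chi:K_1(A)\to G_1(A)\simeq G_1(U)\xrightarrow{\ \partial\ }G_0(k)=\Z.$$
Choose $\theta_n\in K_1(\A^n_\Z-0)$ whose boundary is the class of the origin. It is unique up to $K_1(\Z)=\{\pm1\}$.

\begin{defin}
The \emph{degree} of a unimodular row $v:\Spec A\to\A^n_\Z-0$ is the integer $\deg v=\chi(v^*\theta_n)$.
\end{defin}

The definition also applies to pairs in dimension two, as do (1) and (2) below.

\begin{lem}\label{degree}
\begin{enumerate}
\item For a system of parameters $f$ we have $\deg f=e(f,R)$.
\item For $M\in SL_n(A)$ we have
$$\deg(vM)-\deg v=\deg(e_1M)=\pm\chi\Big(\sum_i(-1)^i[\wedge^iM]\Big),$$
with a sign depending only on $n$.
\item In the situation of Lemma \ref{surface}, with $k$ algebraically closed, $\deg(w_1,w_2,c)$ is the degree of the pair $(w_1,w_2)$ over the affine model $A/(c)$ of $V$.
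\end{enumerate}
\end{lem}

\begin{proof}
(1) The boundary of $f^*\theta_n\in K_1(U)$ is the Koszul complex of $f$. Its Euler characteristic is $e(f,R)$ by Serre's theorem.

(2) Up to sign and $K_1(\Z)$, the class $v^*\theta_n$ is the Whitehead torsion of the based acyclic Koszul complex of $v$. The exterior powers of $M$ identify the Koszul complexes of $v$ and $vM$, whence the formula (see \cite[\S2]{Su2}).

(3) The push-forward of $\theta_2$ along $\A^2-0\to\A^n-0$ has the same boundary as $\theta_n$. It commutes with base change to $A$, because $c$ is a regular sequence on $A$. Finally, $\chi$ is compatible with push-forward along $\Spec S\to\Spec R$, the residue fields being equal.
\end{proof}

The group $K_1(A)_\Q$ is the direct sum of subspaces of weight $j\geq1$, on which the Adams operation $\psi^q$ acts by $q^j$. The class of an $n\times n$ matrix has weights $\leq n$ (\cite{So}). We write $\xi^{(n)}$ for the component of $\xi$ of weight $n$, and put
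$$\chi_\infty(\xi)=\chi(\xi^{(n)})\in\Q.$$

\begin{lem}\label{adams}
For $M\in SL_n(A)$ we have $\deg(e_1M)=\pm(n-1)!\,\chi_\infty[M]$.
\end{lem}

\begin{proof}
Let $\xi=[M]$. In the $\lambda$-ring $K_0(A)\oplus K_1(A)$, the alternating sum of the $[\wedge^iM]$ is $(-1)^n\gamma^n(\xi)$. As $K_1(A)$ has square zero, $\psi^q=(-1)^{q-1}q\lambda^q$ on it, so that rationally
$$\gamma^n(\xi)=\sum_{q=1}^n(-1)^{q-1}\binom{n-1}{q-1}\frac{\psi^q(\xi)}q.$$
In weight $j$ this is, up to sign, the $(n-1)$-st finite difference of $q^{j-1}$. That difference is $0$ for $j<n$ and $(n-1)!$ for $j=n$.
\end{proof}

For monomials, the following is due to Suslin (\cite{Su2}) and to Mohan Kumar and Nori.

\begin{prop}\label{ci}
Let $R$ be a complete intersection. If $f$ is universally completable, then $(n-1)!$ divides the length of $R/(f)$.
\end{prop}

\begin{proof}
We may complete $R$ and write $R=Q/(g_1,\ldots,g_r)$, with $Q$ regular of dimension $n+r$. Let $A'$ be an affine model for $Q$ and take $A=A'/(g)$. Then $\chi=\chi'\circ i_*$, where $i_*:K_1(A)\to K_1(A')$ is the push-forward.

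By localization, $K_1(A')$ is generated by $Q^\times$ and by the pull-back of $\theta_{n+r}$ along a regular system of parameters. The former is killed by $\chi'$ and the latter has weight $n+r$. Thus $\chi'\psi^q=q^{n+r}\chi'$. The normal bundle of $i$ is trivial, so the Adams--Riemann--Roch theorem (\cite{Ko}) gives $\psi^qi_*=q^ri_*\psi^q$. Hence $\chi\psi^q=q^n\chi$, and $\chi_\infty=\chi$ takes integral values. Lemmas \ref{degree} and \ref{adams} conclude.
\end{proof}

\section{Two-dimensional local rings}

In this section $(S,\m)$ is an excellent normal local domain of dimension two, with algebraically closed residue field $k$, fraction field $K$ and punctured spectrum $V$. The letter $x$ denotes a closed point of $V$.

\subsection{The group $SK_1(V)$}
By localization, $K_1(V)=S^\times\oplus SK_1(V)$, where
$$SK_1(V)=\coker\Big(\partial:K_2(K)\to\bigoplus_x\kappa(x)^\times\Big).$$
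We write $(x,u)$ for the class of $u\in\kappa(x)^\times$. Up to a global sign, $\chi(x,u)$ is the order of $u$ with respect to $S/x$.

\begin{thm}\label{sk1}
For every $m\geq1$, the map $\chi:SK_1(V)/m\to\Z/m$ is an isomorphism.
\end{thm}

This is closely related to the duality theorems of Saito (\cite{Sa}) and Suzuki (\cite{Suz}). We give a direct proof.

Localization identifies $SK_1(V)$ with the Grothendieck group of perfect complexes on $S$ supported at $\m$, and $\chi$ with the Euler characteristic. Neither changes under completion (\cite{TT}). So we assume that $S$ is complete until the end of the proof. Each $\kappa(x)$ is then complete for a discrete valuation $v_x$ with residue field $k$. Recall that the norm is onto for every finite extension of such fields (\cite[Chapters V and X]{Se}; for an inseparable extension of degree $p$ it is the Frobenius bijection). Let $N\subset SK_1(V)$ be generated by the $(x,u)$ with $v_x(u)=0$.

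By a \emph{resolution} we mean a projective morphism $X\to\Spec S$, with $X$ regular, which is an isomorphism over $V$ and whose reduced closed fibre $E$ is a curve. Resolutions exist (\cite{Lip}), and $E$ is connected. The closure $\overline x$ of $x$ in $X$ is called a \emph{branch}. It meets $E$ in a single point $e(x)$, since $S$ is complete. Every finite subset of $X$ has an affine neighbourhood, so every divisor is principal near it.

\begin{lem}\label{values}
The group $SK_1(V)/N$ is a quotient of $CH_0(E)$.
\end{lem}

\begin{proof}
This group is generated by the classes $[x]$ of the uniformizers of the fields $\kappa(x)$. Suppose that two regular branches $\overline x$ and $\overline x'$ meet transversally at $e$. Choose $a\in K^\times$ with $\dv a=\overline x+D$, where $D$ avoids $e$ and contains no component of $E$. Then choose $b$ with $\dv b=\overline x'+D'$, where $D'$ has the same properties and also avoids the finite set $|D|\cap E$. The tame symbols of $\{a,b\}$ along the components of $D$ and $D'$ have valuation zero. Those at $x$ and $x'$ have valuations $\pm1$ and $\mp1$. Hence $[x]=[x']$.

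Any two regular branches through $e$ are transversal to a third one. So all regular branches through $e$ have the same class, which we call $[e]$. Blow up $e$, and let $e'$ be a point of the exceptional line. A branch through $e'$ transversal to this line has a regular image in $X$, so $[e']=[e]$. Every branch becomes regular after finitely many blow-ups. Therefore $[x]=[e(x)]$ for all $x$, and $e\mapsto[e]$ is a surjection $Z_0(E)\to SK_1(V)/N$.

Let $\phi$ be a nonzero rational function on a component $E_i$ of $E$. By approximation, there is a symbol in $K_2(K)$ with tame symbol $\phi$ along $E_i$ and $1$ along the other components. Let $u_x$ be its tame symbol at $x$. Since the Gersten sequence of $X$ is a complex,
$$\dv\phi+\sum_xv_x(u_x)\,e(x)=0.$$
The sum maps to $\sum(x,u_x)=0$, so $\dv\phi$ maps to zero as well.
\end{proof}

The next proof adapts a norm argument familiar from the class field theory of curves.

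\begin{lem}\label{units}
We have $N\subset mSK_1(V)$.
\end{lem}

\begin{proof}
If $k$ has characteristic $0$, elements of valuation zero are $m$-th powers. So let $k$ have characteristic $p>0$.

\emph{Step 1: algebraization.} We may replace $S$ by its normalization in a finite extension of $K$, because the norm maps the new group $N$ onto the old one. We use this, as in Gabber's partial algebraization (\cite[Expos\'es IV and V]{ILO}), to make $S$ finite over $\Lambda[[t]]$ and \'etale over the prime $(\varpi)$. Here $\Lambda$ is a complete discrete valuation ring with residue field $k$ and uniformizer $\varpi$.

In equal characteristic, take a generically \'etale Noether normalization $k[[\varpi,t]]\subset S$ and make a general linear change of variables. In mixed characteristic, Epp's theorem (\cite{Ep}) allows us to assume that $S/\varpi$ is reduced, with $\Lambda$ finite over $W(k)$. We then take $t\in\m$ which is not a $p$-th power in $\kappa(x)$ for any $x\ni\varpi$.

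By Weierstrass preparation, $S$ is \'etale over $\Lambda[[t]]$ outside the zeros of a distinguished polynomial. Elkik's theorem (\cite[Th\'eor\`eme 5]{El}) descends it to the henselization of $\Lambda[t]$ at $(\varpi,t)$. Thus $S$ is the completion at a closed point of a normal domain $C$ which is flat, of finite type and of relative dimension one over $\Lambda$.

\emph{Step 2: vertical points.} Call $x$ vertical if $\varpi\in x$, and horizontal otherwise. Let $x$ be vertical and $v_x(u)=0$. Take a resolution on which the finitely many vertical branches are regular and disjoint. Choose $a$ with $\dv a=\overline x+D$, where $D$ avoids these branches and contains no component of $E$. Choose $b\in K^\times$ which is invertible along $|D|$, along the vertical branches and at the generic points of $E$, and which restricts to $u$ on $\overline x$. The relation $\partial\{a,b\}=0$ writes $(x,u)$ as a sum of generators of $N$ at horizontal points.

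\emph{Step 3: horizontal points.} Let $x$ be horizontal and $v_x(u)=0$. Then $S/x$ is finite over $\Lambda$. Hence so is $C/x_0$, where $x_0=x\cap C$, and it follows that $x=x_0S$ and $\kappa(x_0)=\kappa(x)$.

Let $L$ be the fraction field of $\Lambda$. The Picard group of a smooth affine curve over $\overline L$ is divisible. So there are a finite extension $L'/L$, a component $Y$ of the normalization of $(\Spec C_{L'})_{\rm red}$, and an $L'$-point $x'$ of $Y$ above $x_0$, such that $x'=\dv\phi+mD$ on $Y$ for some $\phi$ and $D$. Choose $u'\in L'$ whose norm to $\kappa(x)$ is $u$. It has valuation zero, so it is a unit in the normalization $C'$ of $C$ in $L'(Y)$.

Modulo $m$-th powers, $\{u',\phi\}$ has tame symbol $u'$ at $x'$ and $1$ at every other height one prime of $C'$. Indeed, at the vertical primes the tame symbol lies in $k^\times$, which is divisible. Take the norm of this symbol to the fraction field of $C$, and then its image in $K_2(K)$. Modulo $m$-th powers, the result has tame symbol $u$ at $x$ and $1$ elsewhere. Hence $(x,u)\in mSK_1(V)$.
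\end{proof}

\begin{proof}[Proof of Theorem \ref{sk1}]
Since $E$ is connected and the Jacobians of its normalized components are divisible, $CH_0(E)/m=\Z/m$. By the two lemmas, $SK_1(V)/m$ is a quotient of this group. It surjects onto $\Z/m$ under $\chi$.
\end{proof}

\subsection{Homotopy classes of pairs}\label{pairs}
For a ring $B$, consider the simplicial group $\mathcal G(B)=SL_2(B[\Delta^\bullet])$. Its group of components is the set of unimodular pairs over $B$, modulo homotopies over $B[T]$. For a field $F$ we have $\pi_1\mathcal G(F)=K_2^{MW}(F)$, and the symbol $[a][b]$ is represented by a loop defined over $\Z[a^{\pm1},b^{\pm1}]$ (\cite[\S7.3]{Mo}, \cite{AHW2}).

\begin{lem}\label{descent}
Let $W$ be a reduced noetherian quasi-affine scheme of dimension one, and let $\Spec B\to W$ be a torsor under a vector bundle. Then
$$\pi_0\mathcal G(B)=\coker\Big(\bigoplus_\zeta K_2^{MW}(\kappa(\zeta))\to\bigoplus_xM_x/\pi_1\mathcal G(\O_{W,x})\Big).$$
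Here $\zeta$ runs through the non-closed points, $x$ through the closed points, and $M_x$ is the sum of the $K_2^{MW}(\kappa(\zeta))$ with $x\in\overline{\{\zeta\}}$. This is natural in $W$ and in pointed endomorphisms of the scheme $SL_2$. The same formula holds, compatibly, with $SL$ and $K_2$ in place of $SL_2$ and $K_2^{MW}$.
\end{lem}

\begin{proof}
Let $s,s'$ be comaximal elements of any ring $B'$. The group $\mathcal G(B'_s)\times\mathcal G(B'_{s'})$ acts on $\mathcal G(B'_{ss'})$ by left and right multiplication, and the stabilizer of $1$ is $\mathcal G(B')$. By Quillen's splitting lemma (\cite[Chapter V, \S1]{Lam}, \cite[\S3.2]{AHW2}), a simplex lies in the orbit of $1$ as soon as one of its vertices does. So this orbit is a union of components, and the Mayer--Vietoris square is homotopy cartesian. Hence $\mathcal G$ satisfies Zariski descent on affine schemes (\cite{AHW1}).

Its direct image on $W$ has stalks equivalent to $\mathcal G(\O_{W,x})$, by homotopy invariance, and these are connected. The Brown--Gersten spectral sequence (\cite{BG}) gives $\pi_0\mathcal G(B)=H^1(W,\pi_1\mathcal G)$. The map from the sheaf $\pi_1\mathcal G$ to the flasque sheaf formed by its stalks at the points $\zeta$ has kernel and cokernel which are sums of skyscraper sheaves. This yields the formula.
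\end{proof}

We no longer assume that $S$ is complete.

\begin{prop}\label{stable}
Let $B$ be an affine model of $V$. Then the map $\pi_0\mathcal G(B)\to SK_1(B)=SK_1(V)$ is an isomorphism.
\end{prop}

\begin{proof}
A uniformizer $\pi\in S$ at $x$ defines a surjective residue map $K_2^{MW}(K)\to K_1^{MW}(\kappa(x))$. Its kernel is generated by symbols of units of $\O_{V,x}$ (\cite[Theorem 3.22]{Mo}), and thus comes from $\pi_1\mathcal G(\O_{V,x})$. Lemma \ref{descent} gives surjections
$$H=\coker\Big(K_2^{MW}(K)\to\bigoplus_xK_1^{MW}(\kappa(x))\Big)\to\pi_0\mathcal G(B)\to SK_1(V).$$
The kernel of the composite is generated by the elements $\eta[\overline a][\overline u]\in K_1^{MW}(\kappa(x))$. We show that these vanish in $H$.

Such an element depends only on the square classes of $\overline a$ and $\overline u$. So we may assume that $\overline a$ is not a square and lifts to $a\in S$. Choose $h\in\m$, not in $x$, which vanishes at all the other zeros of $\pi a$ in $V$.

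By the Steinberg relation, $\eta[\overline a][\overline u]$ is unchanged if $\overline u$ is multiplied by a nonzero value of the form $X^2-\overline aY^2$. Consider the finitely many completions of $\kappa(x)$ at the maximal ideals of the normalization of $S/x$. In each of them the form represents every nonzero element, because it is hyperbolic or is the norm of a quadratic extension. (In characteristic $2$, the element $\overline a$ remains a non-square by excellence.) The set $1+h(S/x)$ is a neighbourhood of $1$ for these valuations. By weak approximation, we may therefore assume that $\overline u$ lifts to $u\in1+hS$.

Now $\eta[\pi][a][u]$ has residue $\eta[\overline a][\overline u]$ at $x$. Its residues at the other zeros of $\pi a$ vanish because $u$ reduces to $1$ there. At the remaining points all three entries are units.
\end{proof}

\begin{cor}\label{root}
If $m$ divides the degree of a unimodular pair $w$ over $B$, then $w$ is homotopic to a pair $(a^m,b)$.
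\end{cor}

\begin{proof}
By Lemma \ref{degree}(2), the degree of $w$ is $\pm\chi$ of its Mennicke symbol. By Theorem \ref{sk1} this symbol is $m\xi$ for some $\xi\in SK_1(B)$. By Proposition \ref{stable}, $\xi$ is the symbol of a pair $(a,b)$. Mennicke symbols are multiplicative, so $w$ and $(a^m,b)$ have the same symbol. The same proposition shows that they are homotopic.
\end{proof}

\section{The completion theorem}

\begin{prop}\label{normal}
Let $R$ be excellent and normal, with $k$ algebraically closed, and let $c$ be good. A unimodular row $v=(w_1,w_2,c)$ over $A$ is completable if $(n-1)!$ divides $\deg v$.
\end{prop}

\begin{proof}
Put $m=(n-1)!$. By Lemmas \ref{surface} and \ref{degree}(3) and Corollary \ref{root}, the pair $(w_1,w_2)$ is homotopic over $A/(c)$ to a pair $(a^m,b)$, with $a,b\in A$. Lift the homotopy to $A[T]$ with these two pairs as end points. Lemma \ref{homotopy}(a) gives $P(v)\simeq P(a^m,b,c)$, which is free by Suslin's theorem.
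\end{proof}

\begin{thm}\label{main}
Let $R$ be excellent and $k$ algebraically closed. Suppose that $R$ is normal, or that $R$ is henselian and contains $\Q$. Let $f$ be a system of parameters such that $(n-1)!$ divides $e(f,R/\p)$ whenever $\dim R/\p=n$. Then $f$ is universally completable.
\end{thm}

\begin{proof}
Stratify $U$ by finitely many regular connected subschemes. Apply Lemma \ref{bertini} with $g_i=f_i$ and $\mathfrak b=\m\cdot(f)$. The resulting row $(f_1,f_2,c)$ differs from $f$ by a matrix in $GL_n(R)$, so we may assume that it is $f$. The zero locus of $c$ in $U$ misses the strata of dimension $\leq n-3$.

If $R$ is normal, we take the regular locus as one stratum. Then $c$ is good, and Proposition \ref{normal} applies.

Suppose now that $R$ is henselian and contains $\Q$, and put $m=(n-1)!$. For $\dim R/\p=n$, the normalization $R^\p$ of $R/\p$ is local, and $e(f,R^\p)=e(f,R/\p)$. Choose the strata of dimension $n-1$ to be open in the regular locus of $U_{\rm red}$. By generic \'etaleness, we can also arrange the following for each stratum $T$ of dimension $n-2$: its reduced preimage in $\Spec R^\p$ is \'etale over $T$ and lies in the regular locus. Then $c$ is good for every $R^\p$. Let $V_\p$ be the irreducible curve given by Lemma \ref{surface}, and let $K_\p$ be its function field. If $W\subset U$ is the reduced zero locus of $c$, the $V_\p$ are the normalizations of the one-dimensional components of $W$.

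Put $B=(A/(c))_{\rm red}$ and $\Gamma=\pi_0\mathcal G(B)$. Quadratic forms of rank $5$ over $K_\p$ are isotropic (\cite[Theorem 3.6]{COP}). Thus $I^3(K_\p)=0$ and $K_2^{MW}(K_\p)=K_2(K_\p)$. By Lemma \ref{descent}, the map
$$\Gamma\to\bigoplus_\p SK_1(V_\p)$$
is onto. Its kernel is generated by the images of the groups $K_2(\O')$, where $\O'$ is the normalization of a one-dimensional local ring $\O$ of $W$. The image of $K_2(\O)$ in $\Gamma$ is zero, because this group is generated by symbols of units (\cite{vdK}).

We claim that the image of $K_2(\O')$ is $m$-divisible. Let $J$ be the radical of $\O'$. Each factor of $\O'/J$ is a henselian discretely valued field with residue field $k$. Its elements of valuation zero are $m$-th powers, so $K_2(\O'/J)/m=0$. The kernel of the surjection $K_2(\O')\to K_2(\O'/J)$ is generated by the $\{a,b\}$ with $a\in1+J$, by the presentation in \cite{vdK}. Choose a non-zero-divisor $t\in J$ with $t\O'\subset\O$. After multiplying $a$ by an $m$-th power we have $a\equiv1\bmod t^2$, so $a=1-stb$ with $s\in t\O'$. Over the total ring of fractions,
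$$\{a,b\}=\{1-s(tb),tb\}-\{1-(sb)t,t\}.$$
The terms on the right are Dennis--Stein symbols of the elements $s,tb$ and $sb,t$ of $\O$, so they come from $K_2(\O)$. This proves the claim.

It follows from Theorem \ref{sk1} that $\Gamma/m\simeq\bigoplus_\p\Z/m$. By Lemma \ref{degree}, the class of $(f_1,f_2)$ has coordinates $\pm e(f,R^\p)$, and so it lies in $m\Gamma$. The pointed endomorphism
$$\begin{pmatrix}a&b\\ b'&a'\end{pmatrix}\mapsto\begin{pmatrix}a^m&b\\ b'\sum_{i<m}(aa')^i&a'^m\end{pmatrix}$$
of $SL_2$ sends $[u][u']$ to $[u^m][u']$. It therefore acts as multiplication by $m$ on each $K_2(K_\p)$, and hence on $\Gamma$. So $(f_1,f_2)$ is homotopic over $B$ to a pair $(a^m,b)$. We lift the homotopy to $A[T]$ as before, and conclude by Lemma \ref{homotopy}(b) and Suslin's theorem.
\end{proof}

Mohan Kumar's theorem is the case $X=\mathbb P^{n-1}$ of the following.

\begin{cor}
Let $X\subset\mathbb P^r$ be a normal projective variety of dimension $n-1$ over an algebraically closed field. Let $f_1,\ldots,f_n$ be forms of positive degrees $d_1,\ldots,d_n$ without common zero on $X$. If $(n-1)!$ divides $d_1\cdots d_n\deg X$, then $f$ is completable over every algebra over the homogeneous coordinate ring of $X$ in which it is unimodular.
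\end{cor}

\begin{proof}
The normal ring $C=\bigoplus_{i\geq0}H^0(X,\O(i))$ has the same punctured spectrum as the homogeneous coordinate ring. The multiplicity of $f$ on $C$ is $d_1\cdots d_n\deg X$. Apply Theorem \ref{main} and Lemma \ref{graded}.
\end{proof}

\begin{rem}\label{sharp}
The condition must be imposed on each component. In $k[[x_0,\ldots,x_n]]/(x_0x_1)$, the sequence $(x_0+x_1^{m-1},x_2,\ldots,x_n)$ has colength $m$ for any $m\geq2$. It is a regular system of parameters modulo $x_1$, so it is not universally completable by Proposition \ref{ci}.

The hypothesis on $k$ cannot be dropped either, even when $n$ is even. At the vertex of the real cone $x_0^2=x_1^2+\cdots+x_n^2$, the sequence $(x_0^{m-1}x_1,x_2,\ldots,x_n)$ has colength $2m$. If it is universally completable, then Lemma \ref{graded} and the specialization $x_0=1$ show that the sphere $S^{n-1}$ is parallelizable. This is false for $n\neq4,8$.
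\end{rem}

\section{Isolated singularities}

In this section $R$ contains a field and $U$ is regular. By Popescu's theorem, a regular ring containing a field is a filtered colimit of smooth algebras over the prime field. We extend Morel's sheaves $\KMW_r$ to such rings by colimits. Homotopy invariance of their cohomology passes to the limit, and so does purity along the zeros of a transversal sequence. Let $\iota_r\in H^{r-1}(\A^r-0,\KMW_r)$ be the fundamental class. For a unimodular row $v$ of length $n$ over $A$, put
$$[v]=v^*\iota_n\in H^{n-1}(\Spec A,\KMW_n)=H^{n-1}(U,\KMW_n).$$

\begin{lem}\label{morel}
\begin{enumerate}
\item The map $v\mapsto[v]$ is a bijection from the set of $E_n(A)$-orbits of unimodular rows to $H^{n-1}(U,\KMW_n)$.
\item The map $SL_n(A)\to SK_1(A)$ is onto.
\item We have $[vM]=[v]+[e_1M]$ for $M\in SL_n(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\geq3$. On regular rings $B$ containing a field, the simplicial set of unimodular rows of length $r$ over $B[\Delta^\bullet]$ satisfies Zariski descent (\cite{AHW2}). Its components are the $E_r(B)$-orbits (\cite[Theorem 2.1]{Fa2}). For local $B$ it is $(r-2)$-connected, with $\pi_{r-1}=\KMW_r(B)$ (\cite{Mo}). We push forward to $U$, which has dimension $n-1$, and argue as in Lemma \ref{descent}. For $r=n$ this gives (1). For $r>n$ it shows that there is a single orbit, which gives (2).

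It suffices to check (3) on $(\A^n-0)\times SL_n$ over the prime field. The cohomology group in question is $H^{n-1}(SL_n,\KMW_n)\oplus H^0(SL_n,\KMW_0)\iota_n$. Sections of $\KMW_0$ on $SL_n$ are constant, since the generic matrix is elementary. Restricting to $v=e_1$ and to $M=1$ determines the two components of $[vM]$.
\end{proof}

\subsection{The exact criterion}
Suppose that $R$ is normal. Localization identifies $SK_1(A)=K_1(U)/R^\times$ with the Grothendieck group of perfect complexes with homology of finite length. We call $\chi_\infty$, viewed on this group, the \emph{Dutta multiplicity}. This is its description by Adams operations (\cite{KR}). In characteristic $p$, the operation $\psi^p$ is the Frobenius pull-back $F^*$, and we recover Dutta's limit $\lim_e\chi(F^{e*}\xi)/p^{ne}$ (\cite{Du}).

\begin{thm}\label{exact}
Let $R$ be an excellent normal local ring containing a field, with $k$ algebraically closed and $U$ regular. A unimodular row $v$ of length $n$ over $A$ is completable if and only if $\deg v/(n-1)!$ is a Dutta multiplicity. In particular, a system of parameters $f$ is universally completable if and only if $e(f,R)/(n-1)!$ is one.
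\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{adams}. Suppose that it holds. By Lemmas \ref{morel}(2) and \ref{adams}, there is $M\in SL_n(A)$ with $\deg(e_1M)=-\deg v$. Replacing $v$ by $vM$, we may assume that $\deg v=0$.

As $\dim U=n-1$, the class $[v]$ is supported on a finite set $\Sigma$ of closed points, which we take to be nonempty. Choose $g_3,\ldots,g_n\in\m$ which are part of a regular system of parameters at each point of $\Sigma$. Lemma \ref{bertini}, with $\mathfrak b=\prod_{\q\in\Sigma}\q^2$, gives a good sequence $c$ whose zero scheme $V$ contains $\Sigma$. By purity, $[v]$ is the push-forward of a class in $H^1(V,\KMW_2)$. By the proof of Lemma \ref{descent}, that class is $w^*\iota_2$ for a unimodular pair $w$ over $A/(c)$.

The class $\iota_n$ is the push-forward of $\iota_2$, so transversal base change gives $[v]=[(w,c)]$. Thus $v$ is elementarily equivalent to $(w,c)$. This row has degree zero, and it is completable by Proposition \ref{normal}.
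\end{proof}

The construction of classes on a cone used below is that of Roberts and Srinivas (\cite{RS}).

\begin{cor}\label{scroll}
Let $R$ be the local ring at the vertex of the cone over the smooth cubic scroll $X\subset\mathbb P^4$, over an algebraically closed field. A linear system of parameters $(f_1,f_2,f_3)$ has colength $3$, and yet it is universally completable.
\end{cor}

\begin{proof}
The surface $X$ is the plane blown up in a point. If $\ell$ is the class of a line and $E$ the exceptional curve, the hyperplane class is $H=2\ell-E$. Put $D=\ell-2E$, so that $D\cdot H=0$ and $D^2=-3$. As $X$ is rational, the classes $\alpha_q=[\O(qD)]-1\in K_0(X)$ are killed by $1-[\O(1)]$.

The punctured cone is the complement of the zero section of $\O(-1)$. By localization, $\alpha_1$ is the boundary of a class $\xi$ in its $K_1$. By Adams--Riemann--Roch, the boundary of $\psi^q\xi$ is $\sum_{i=0}^{q-1}[\O(i)]\alpha_q=q\alpha_q$. Hence
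$$\chi(\psi^q\xi)=q\,\chi(X,\alpha_q)=\tfrac12(q^3D^2-q^2D\cdot K_X).$$
So $\chi_\infty(-\xi)=3/2$, and Theorem \ref{exact} applies.
\end{proof}

\subsection{Regular rings}
Let $R$ be regular, with regular parameters $x=(x_1,\ldots,x_n)$ and arbitrary residue field. Purity gives
$$H^{n-1}(U,\KMW_n)=H^n_\m(\Spec R,\KMW_n)=GW(k),$$
and the row $(ux_1,x_2,\ldots,x_n)$ has class $\langle\overline u\rangle$ for $u\in R^\times$. The class $[f]$ of a system of parameters does not change if we pass to $\widehat R\simeq k[[x]]$ and truncate the $f_i$ in high degree. It is therefore a local $\A^1$-degree. By \cite{KW}, it is the class of the Scheja--Storch form on $R/(f)$. In particular its rank is the length of $R/(f)$. Its image in $W(k)$ is the degree of \cite{Fa1}, up to sign conventions.

\begin{thm}\label{regular}
Let $R$ be a regular local ring containing a field. A system of parameters $f$ is universally completable if and only if $(n-1)!$ divides the length of $R/(f)$ and, when $n$ is odd, $[f]$ vanishes in $W(k)$.
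\end{thm}

\begin{proof}
By Lemma \ref{morel}, a row is completable if and only if its class lies in the subgroup $G=\{[e_1M]:M\in SL_n(A)\}$ of $GW(k)$. By Suslin's theorem, $G$ contains the class $\frac{(n-1)!}2\langle1,-1\rangle$ of $(x_1^{(n-1)!},x_2,\ldots,x_n)$. This proves sufficiency for odd $n$.

If $n$ is even, $P(x)$ has a free summand generated by $(-x_2,x_1,\ldots,-x_n,x_{n-1})$. So $x$ is fixed by matrices of any given unit determinant, and $(ux_1,x_2,\ldots,x_n)\in xSL_n(A)$. By Lemma \ref{morel}(3), $\langle\overline u\rangle-1\in G$. Thus $G$ contains all classes of rank zero, and sufficiency follows.

Conversely, let $f=e_1M$. The divisibility is Proposition \ref{ci}. Pass to the local ring $R[t]_{\m[t]}$. The row $tf=e_1\mathrm{diag}(t,t^{-1},1,\ldots,1)M$ is homotopic to $f$, so $\langle t^n\rangle[f]=[f]$ in $GW(k(t))$. If $n$ is odd, the second residue at $t=0$ gives $[f]=0$ in $W(k)$.
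\end{proof}

With Lemma \ref{graded}, this recovers the counter-example of \cite{Fa1} and the criterion of \cite{AF}. We leave open the following.

\begin{quest}
Does Theorem \ref{main} hold for every excellent local ring with algebraically closed residue field, if the condition is imposed on the components of $\widehat R$? Does Theorem \ref{regular} hold in mixed characteristic, with the Witt class defined by the Koszul complex as in \cite{Fa1}?
\end{quest}

\begin{thebibliography}{99}
\bibitem{AF} A. Asok and J. Fasel, \emph{Algebraic vector bundles on spheres}, J. Topol. 7 (2014).
\bibitem{AHW1} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory I}, Duke Math. J. 166 (2017).
\bibitem{AHW2} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II}, Geom. Topol. 22 (2018).
\bibitem{BS} M. Brodmann and R. Sharp, \emph{Local cohomology}, Cambridge University Press, 1998.
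\bibitem{BG} K. Brown and S. Gersten, \emph{Algebraic $K$-theory as generalized sheaf cohomology}, in Lecture Notes in Math. 341, Springer, 1973.
\bibitem{COP} J.-L. Colliot-Th\'el\`ene, M. Ojanguren and R. Parimala, \emph{Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes}, in Algebra, arithmetic and geometry (Mumbai, 2000), Tata Institute, 2002.
\bibitem{Du} S. P. Dutta, \emph{Frobenius and multiplicities}, J. Algebra 85 (1983).
\bibitem{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem{Ep} H. Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973).
\bibitem{Fa1} J. Fasel, \emph{A degree map on unimodular rows}, arXiv:1103.4780.
\bibitem{Fa2} J. Fasel, \emph{Some remarks on orbit sets of unimodular rows}, Comment. Math. Helv. 86 (2011).
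\bibitem{FRS} J. Fasel, R. A. Rao and R. G. Swan, \emph{On stably free modules over affine algebras}, Publ. Math. IH\'ES 116 (2012).
\bibitem{Fl} H. Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. 229 (1977).
\bibitem{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem{vdK} W. van der Kallen, \emph{The $K_2$ of rings with many units}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
\bibitem{KW} J. L. Kass and K. Wickelgren, \emph{The class of Eisenbud--Khimshiashvili--Levine is the local $\A^1$-Brouwer degree}, Duke Math. J. 168 (2019).
\bibitem{Ko} B. K\"ock, \emph{The Grothendieck--Riemann--Roch theorem for group scheme actions}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem{KR} K. Kurano and P. Roberts, \emph{Adams operations, localized Chern characters, and the positivity of Dutta multiplicity in characteristic $0$}, Trans. Amer. Math. Soc. 352 (2000).
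\bibitem{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.
\bibitem{Lin} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. 65 (1981).
\bibitem{Lip} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem{MK} N. Mohan Kumar, \emph{A note on unimodular rows}, J. Algebra 191 (1997).
\bibitem{Mo} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{Rao} R. A. Rao, \emph{The Bass--Quillen conjecture in dimension three but characteristic $\neq2,3$ via a question of Suslin}, Invent. Math. 93 (1988).
\bibitem{RS} P. Roberts and V. Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. 151 (2003).
\bibitem{Sa} S. Saito, \emph{Arithmetic on two dimensional local rings}, Invent. Math. 85 (1986).
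\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem{So} C. Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. 37 (1985).
\bibitem{Su1} A. A. Suslin, \emph{On stably free modules}, Mat. Sb. 102 (1977).
\bibitem{Su2} A. A. Suslin, \emph{Mennicke symbols and their applications in the $K$-theory of fields}, in Lecture Notes in Math. 966, Springer, 1982.
\bibitem{Suz} T. Suzuki, \emph{Arithmetic duality for two-dimensional local rings with perfect residue field}, arXiv preprint.
\bibitem{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem{Tr} V. Trivedi, \emph{A local Bertini theorem}, Comm. Algebra 22 (1994).
\end{thebibliography}

\end{document}
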